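\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\E{\mathsf E}
\def\cE{\mathcal E}
\def\cT{\mathcal T}
\def\cR{\mathcal R}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\Spec{\mathrm{Spec}}

\title{On sets avoiding several linear equations:\\ beyond the exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that $A\subseteq\F_p$ avoids $t$ equations $x+a_jy+b_jz=d_j$ with distinct $a_j\ne0$ and distinct $b_j\ne0$. We show that $|A|=O(p/t^{1/3+c})$ for an absolute $c>0$, once $p$ is large in terms of $t$. In ranges where $t$ may be a power of $p$, we obtain the exponent $4/9-o(1)$ when the coefficients sum to zero, and the optimal exponent $1/2-o(1)$ when they are integers of polynomial size.
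\end{abstract}

\section{Introduction}

Let $p$ be a prime. A set $A\subseteq\F_p$ {\it avoids} an equation if the equation has no solution with all variables in $A$. Sets avoiding one linear equation were studied by Ruzsa \cite{Ruzsa}, and they can have positive density. Shkredov \cite{Sh} asked how quickly the density must decay if $A$ avoids $t$ equations
\begin{equation}\label{f:intr}
x+a_jy+b_jz=d_j\,,\qquad a_j,b_j\ne0\,,\qquad j=1,\dots,t\,.
\end{equation}
His hypothesis is the following.
\begin{quote}
$(*)$ For every $j$, at least one of the three quantities $a_j$, $b_j$, $a_j/b_j$ takes a value which that quantity takes for no other index.
\end{quote}
Assuming $(*)$ and $|A|\gg p^{39/47}$, he proved that $|A|\ll p/t^\kappa$ for all $\kappa<3/10$ (Theorem 1 of \cite{Sh} is stated with $3/20$, and $3/10$ is obtained in Section 6 there). He also showed that $\kappa$ cannot exceed $1/2$. If the $a_j$ are distinct and the $b_j$ are distinct, an argument of Schoen, recorded in \cite{Sh}, gives $\kappa=1/3$. For the equations $x+y+\lambda z=0$ the exponent $1/3$ goes back to S\'ark\"ozy \cite{Sarkozy}. It is regarded in \cite{Sh} as a barrier, and we know of no later work that passes it.

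Here is a summary of our results. The general statements are Theorems \ref{t:main}, \ref{t:inv} and \ref{t:height}.

\begin{theorem}\label{t:intr}
Let $A\subseteq\F_p$ avoid $t$ equations \eqref{f:intr} satisfying $(*)$.
\begin{enumerate}
\item[$1)$] With no further assumption, $|A|\ll p/t^{1/3}$.
\item[$2)$] There is an absolute constant $c>0$ such that if the $a_j$ are distinct, the $b_j$ are distinct and $p\ge p_0(t)$, then
\begin{equation}\label{f:intr_main}
|A|\ll\frac{p}{t^{1/3+c}}\,.
\end{equation}
\item[$3)$] If $1+a_j+b_j=0$ for all $j$ and $|A|\ge p^{11/15}$, then $|A|\ll_\kappa p/t^\kappa$ for every $\kappa<4/9$.
\item[$4)$] Let $B\ge1$ and $\kappa<1/2$. If each $(1,a_j,b_j)$ is proportional to a triple of integers of absolute value at most $t^B$, and $t\le p^{\eta}$ for a suitable $\eta=\eta(B,\kappa)>0$, then $|A|\ll_{B,\kappa}p/t^\kappa$. The exponent $1/2$ is best possible.
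\end{enumerate}
\end{theorem}

The main result is part $2)$, which also covers S\'ark\"ozy's family after a permutation of the variables. For an absolute $c'>0$, it holds for every prime when $t\le(\log\log p)^{c'}$, and for almost all primes when $t\le(\log p)^{c'}$. Schoen's argument works in every finite field, and in that generality $1/3$ is sharp (Example \ref{ex:ovoid}). So \eqref{f:intr_main} is a genuine sum--product statement.

One can also measure a family simply by the number $t$ of non--proportional equations, without $(*)$. Then the best exponent was known to lie between $1/6$ and $1/2$. We show that for large $p$ it lies between $1/6+c/2$ and $1/3$, and that $1/3$ is the right value for integer coefficients of polynomial size.

The natural goal is $\kappa=1/2-o(1)$ for all families satisfying $(*)$, and we do not reach it. We have also not proved \eqref{f:intr_main} under $(*)$ alone, or without a condition on $p$. Removing the latter condition would show that $\Gamma+\Gamma\supseteq\F_p^*$ for all multiplicative subgroups with $|\Gamma|\gg p^{3/4-c''}$.

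Our method is to study near--equality in Schoen's bound. Let $\delta$ be the density of $A$. If $t$ is close to $\delta^{-3}$, then a piece $W$ of the spectrum of $A$ carries much of the Fourier mass, while multiplication by $W$ almost preserves another piece. The incidence bounds for the multiplicative energy of the spectrum in \cite{Sh,Sh_note} do not exclude this. Indeed, the Fourier coefficients may be as small as $\delta|A|$ and $W$ as large as $\delta^{-3}$, and there those bounds are trivial. We lift the configuration to $\C$ instead, and apply the theorems of Gowers, Green, Manners and Tao \cite{GGMT} and of Beukers and Schlickewei \cite{BS}.

Section \ref{sec:def} fixes the notation, Section \ref{sec:ex} gives the lower bounds, and Section \ref{sec:prel} collects the tools. The spectrum is treated in Section \ref{sec:spec}. Parts $1)$ and $2)$ are proved in Section \ref{sec:proof}, and parts $3)$ and $4)$ in Section \ref{sec:appl}.

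\section{Definitions}\label{sec:def}

Throughout, $A\subseteq\F_p$ is nonempty and $K=p/|A|$. Put $e(x)=e^{2\pi ix}$ and
$$\widehat A(r)=\sum_{x\in A}e(-rx/p)\,,\qquad f(r)=|\widehat A(r)|/|A|\quad(r\in\F_p^*)\,.$$
Sums over $r$ run over $\F_p^*$ unless we say otherwise. By Parseval's identity,
\begin{equation}\label{f:Par}
\sum_rf(r)^2\le K\,.
\end{equation}
The {\it spectrum} is $\Spec_\eps(A)=\{r\in\F_p^*: f(r)\ge\eps\}$; note that we omit zero. We write $\E^+(Y)$ for the number of solutions of $y_1+y_2=y_3+y_4$ in $Y$, and
$$\E^\times(V,W)=|\{v_1w_1=v_2w_2 : v_i\in V,\ w_i\in W\}|=\sum_\lambda|\{(v,w)\in V\times W: w/v=\lambda\}|^2$$
for $V,W\subseteq\F_p^*$. The notation $a\lesssim b$ means $a=O(b\log^{O(1)}(2K))$.

A {\it family} $\cE$ is a nonempty collection of equations
\begin{equation}\label{f:E}
a_jx+b_jy+c_jz=d_j
\end{equation}
with pairwise non--proportional triples $(a_j,b_j,c_j)\in(\F_p^*)^3$. We say that $A$ {\it almost avoids} $\cE$ if each equation has at most $|A|^3/(2p)$ solutions in $A$. All our upper bounds hold under this weaker assumption.

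We use two characteristics from \cite{Sh}.
\begin{itemize}
\item $\cT(\cE)$ is the largest size of a subfamily in which, after some permutation of $x,y,z$, the ratios $a_j/c_j$ are distinct and the ratios $b_j/c_j$ are distinct.
\item $\cT_*(\cE)$ is the largest size of a subfamily for which the pairs $(a_j/c_j,b_j/c_j)$ satisfy $(*)$.
\end{itemize}
Let $\cR(\cE)$ be the size of the largest of the sets $\{a_j/b_j\}$, $\{a_j/c_j\}$, $\{b_j/c_j\}$. Then
\begin{equation}\label{f:compare}
\cT(\cE)\le\cR(\cE)\le\cT_*(\cE)\le3\cR(\cE)\,,\qquad|\cE|\le2\cT(\cE)^2\,.
\end{equation}
Only the last inequality, a form of a lemma from \cite{Sh}, needs comment. Take a maximal set of points $(a_j/c_j,b_j/c_j)$ with distinct abscissae and distinct ordinates. The at most $2\cT(\cE)$ axis--parallel lines through them cover all the points. On such a line one ratio is fixed and each of the other two determines the point, so the line contains at most $\cT(\cE)$ points.

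\section{Examples of sets avoiding several equations}\label{sec:ex}

The construction in \cite{Sh} gives $|A|\gg p/|\cE|^{1/2}$. Letting all three coefficients vary gives more.

\begin{proposition}\label{p:lower}
Let $H$ be an integer, $2\le H\le\sqrt p/3$. There is a family $\cE$ with $a_j,b_j,c_j\in\{1,\dots,H\}$, $|\cE|\asymp H^3$ and $\cT(\cE)\asymp\cT_*(\cE)\asymp H^2$, which is avoided by a set $A$ with
$$|A|\gg\frac pH\asymp\frac{p}{|\cE|^{1/3}}\asymp\frac p{\cT(\cE)^{1/2}}\,.$$
\end{proposition}
\begin{proof}
Take all equations $ax+by+cz=0$ with $1\le a,b,c\le H$ and $\gcd(a,b,c)=1$. There are $\asymp H^3$ of them. As $H^2<p$, distinct ratios of such coefficients remain distinct modulo $p$. Clearly $\cR(\cE)\le H^2$, and the triples $(a,b,a+b)$ with coprime $a,b\le H/2$ show that $\cT(\cE)\gg H^2$. If $A$ is the set of positive integers less than $p/(3H)$, then $0<ax+by+cz<p$ for all $x,y,z\in A$.
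\end{proof}

The next example shows that \eqref{f:intr_main} fails in general finite fields. It rests on the classical fact that an elliptic quadric in projective $3$--space has no three collinear points.

\begin{example}\label{ex:ovoid}
Let $q=\ell^4$, where $\ell$ is an odd prime, and let $\mathrm N$, $\mathrm{Tr}$ be the norm and the trace from $\F_q$ to $\F_{\ell^2}$. The group $\Gamma=\{w:\mathrm N(w)\in\F_\ell^*\}$ has order $(\ell^2+1)(\ell-1)$, so its subgroup $\Gamma_0$ of index two contains $\F^*_\ell$.

If $w,1+w\in\Gamma$, then $\mathrm N(w),\mathrm{Tr}(w)\in\F_\ell$. Hence $w\in\F_{\ell^2}$, and therefore $w=\mathrm{Tr}(w)/2\in\F_\ell^*\subseteq\Gamma_0$. Taking $w=ax/z$, we see that $\Gamma_0$ avoids all the equations $ax+by+z=0$ with $a\in\Gamma\setminus\Gamma_0$ and $b\in\Gamma_0$. For this family $\cT(\cE)=|\cE|^{1/2}=|\Gamma_0|\asymp q^{3/4}$. Thus $|\Gamma_0|\asymp q/\cT(\cE)^{1/3}=q/|\cE|^{1/6}$.
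\end{example}

\section{Preliminaries}\label{sec:prel}

The main theorem uses four known results. The first is the asymmetric Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.35]{TV}, written multiplicatively. Our set $H$ is a dilate of the approximate group produced there.

\begin{theorem}\label{t:BSG}
Let $\theta>0$, $0<\alpha\le1$ and $M\ge10$. Let $V,W\subseteq\F_p^*$ be nonempty sets with $|V|\le M|W|$ and $\E^\times(V,W)\ge2\alpha|V||W|^2$. Then there is $H\subseteq\F_p^*$ such that
$$|HH|\le Q|H|\,,\qquad|H|\le Q|V|\,,\qquad|W\cap H|\ge|W|/Q\,,$$
where $Q\ll_\theta\alpha^{-O_\theta(1)}M^\theta$.
\end{theorem}

The second is the weak polynomial Freiman--Ruzsa theorem over $\Z$ \cite[Theorem 1.3]{GGMT}.

\begin{theorem}\label{t:PFR}
Let $X\subset\Z^D$ be finite and $|X+X|\le Q|X|$, where $Q\ge2$. Then there is $X'\subseteq X$ with $|X'|\ge Q^{-O(1)}|X|$ whose affine span has dimension $O(\log Q)$. The implied constants are absolute.
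\end{theorem}

The third is the bound for the unit equation \cite[Theorem 1.1]{BS}.

\begin{theorem}\label{t:BS}
A finitely generated subgroup of $(\C^*)^2$ of rank $\rho$ contains at most $2^{8\rho+8}$ pairs $(u,v)$ with $u+v=1$.
\end{theorem}

The fourth is the arithmetic Nullstellensatz \cite[Theorem 1]{KPS}.

\begin{theorem}\label{t:KPS}
Suppose that $s$ polynomials in $\Z[z_1,\dots,z_v]$, of degree at most $d$ and with coefficients of absolute value at most $e^h$, have no common complex zero. Then the ideal they generate contains an integer $D\ne0$ with
$$\log|D|\le4v(v+1)d^v\big(h+\log s+(v+7)d\log(v+1)\big)\,.$$
\end{theorem}

It is well known that very small subsets of $\F_p$ can be modelled in $\C$, see, e.g., \cite{Grosu}. We need a version that counts the bad primes.

\begin{lemma}\label{l:lift}
For each integer $n\ge2$ there is a set $\cP_n$ of at most $\exp(O(n^4))$ primes, all at most $\exp\exp(O(n^2))$, with the following property. If $p\notin\cP_n$, $H\subseteq\F_p^*$ and $|H|\le n$, then there is an injection $\varphi:H\to\C^*$ preserving every relation $x_1+x_2=x_3+x_4$ and every relation $x_1x_2=x_3x_4$ that holds in $H$.
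\end{lemma}
\begin{proof}
Number the elements of $H$ and attach a variable $z_i$ to each. Write down the relations of the two kinds that hold in $H$, together with $z_iw_i=1$ and $(z_i-z_j)w_{ij}=1$ for $i<j$, where the $w$'s are new variables. This is a system of $O(n^4)$ equations of degree at most two in $O(n^2)$ variables, with coefficients of absolute value at most two. As $p$ and $H$ vary, at most $n4^{n^4}$ systems occur.

For each of these systems that has no complex solution, Theorem \ref{t:KPS} gives an integer $D\ne0$ in its ideal with $\log|D|\le\exp(O(n^2))$. Let $\cP_n$ consist of the prime divisors of these integers. The system attached to $H\subseteq\F_p^*$ is soluble modulo $p$. So for $p\notin\cP_n$ it is soluble in $\C$, and a solution defines $\varphi$.
\end{proof}

Over $\C$ the next lemma is essentially known. The idea of combining a Freiman--type theorem with unit equations is due to Chang \cite{Chang}; for unconditional results see Mudgal \cite{Mudgal} and also \cite{HMS}. We prove the form we need, which applies to an arbitrary subset.

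\begin{lemma}\label{l:few}
There is an absolute constant $C_0\ge1$ with the following property. Let $p\notin\cP_n$, $H\subseteq\F_p^*$, $|H|\le n$ and $|HH|\le Q|H|$, where $Q\ge2$. Then every nonempty $Z\subseteq H$ contains a set $Y$ with
$$|Y|\ge Q^{-C_0}|Z|\qquad\mbox{and}\qquad\E^+(Y)\le Q^{C_0}|Y|^2\,.$$
\end{lemma}
\begin{proof}
The map of Lemma \ref{l:lift} satisfies $|\varphi(H)\varphi(H)|\le|HH|$ and $\E^+(Y)\le\E^+(\varphi(Y))$. It is therefore enough to treat $H\subset\C^*$.

Let $G$ be the group generated by $H$, let $\pi:G\to\Z^D$ be the quotient by its torsion subgroup, and put $X=\pi(H)$. Let $F$ be a largest fibre of $\pi$ in $H$. By the Pl\"unnecke--Ruzsa inequality,
$$|X+X||F|\le|HHF|\le Q^3|H|\le Q^3|X||F|\,.$$
Theorem \ref{t:PFR} gives $X'\subseteq X$ with $|X'|\ge Q^{-O(1)}|X|$ such that the linear span $U$ of $X'-X'$ has dimension $\rho=O(\log Q)$. If elements $x\in X$ lie in different cosets of $U$, then the sets $x+X'\subseteq X+X$ are disjoint. So $X$ meets at most $|X+X|/|X'|\le Q^{O(1)}$ cosets of $U$.

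Consequently $H$ meets at most $Q^{O(1)}$ cosets of the group $\Gamma=\pi^{-1}(U\cap\Z^D)$, which has rank $\rho$. Choose a coset $\xi\Gamma$ for which $Y=Z\cap\xi\Gamma$ has at least $Q^{-O(1)}|Z|$ elements.

Fix $s\ne0$. If $y-y'=s$ with $y,y'\in Y$, then $(y/s,-y'/s)$ solves $u+v=1$ in the group generated by $\Gamma\times\Gamma$ and $(\xi/s,-\xi/s)$. This group has rank at most $2\rho+1$. By Theorem \ref{t:BS}, the number $s$ has at most $2^{16\rho+16}$ such representations. Hence $\E^+(Y)\le(1+2^{16\rho+16})|Y|^2\le Q^{O(1)}|Y|^2$.
\end{proof}

\section{The multiplicative structure of the spectrum}\label{sec:spec}

We start with a lemma of Shkredov \cite{Sh_les}, and include its short proof.

\begin{lemma}\label{l:les}
If $Y\subseteq\Spec_\eps(A)$, then $\E^+(Y)\ge\eps^4|Y|^4/K$.
\end{lemma}
\begin{proof}
Choose $u_r$ with $|u_r|=1$ and $u_r\widehat A(r)=|\widehat A(r)|$, and put $P(x)=\sum_{r\in Y}u_re(-rx/p)$. By H\"older's inequality,
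$$\eps|A||Y|\le\sum_{x\in A}P(x)\le|A|^{3/4}\Big(\sum_{x\in\F_p}|P(x)|^4\Big)^{1/4}\le|A|^{3/4}\big(p\,\E^+(Y)\big)^{1/4}\,,$$
which is the claim.
\end{proof}

The next proposition is the sum--product input. Its hypothesis involves only the Fourier mass $\eps^2|W|$, so $\eps$ may be very small.

\begin{proposition}\label{p:key}
There are absolute constants $c_1>0$ and $K_0$ with the following property. Let $K\ge K_0$, and let $p\notin\cP_n$ for some $n\ge K^5$. Suppose that $W\subseteq\Spec_\eps(A)$ and $\eps^2|W|\ge K^{1-c_1}$. Then every $V\subseteq\F_p^*$ with $|V|\le K^4$ satisfies
$$\E^\times(V,W)\le K^{-c_1}|V||W|^2\,.$$
\end{proposition}
\begin{proof}
Suppose not. Apply Theorem \ref{t:BSG} with $\theta=1/(10(3C_0+2))$, $M=K^4$ and $\alpha=K^{-c_1}/2$. If $c_1<1/4$ is small enough and $K_0$ is large enough in terms of $\theta$, then its conclusion holds with $Q=K^{5\theta}\ge2$. In particular, $|H|\le QK^4\le n$.

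Lemma \ref{l:few} with $Z=W\cap H$ gives $Y\subseteq W$ such that $|Y|\ge Q^{-C_0-1}|W|$ and $\E^+(Y)\le Q^{C_0}|Y|^2$. Comparing with Lemma \ref{l:les}, we get $(\eps^2|Y|)^2\le KQ^{C_0}$. Thus
$$K^{2-2c_1}\le(\eps^2|W|)^2\le KQ^{3C_0+2}=K^{3/2}\,,$$
which is impossible.
\end{proof}

Now we connect the spectrum with equations. The number of solutions of \eqref{f:E} in $A$ is
$$p^{-1}\sum_{r\in\F_p}\widehat A(a_jr)\widehat A(b_jr)\widehat A(c_jr)e(d_jr/p)\,,$$
and the term $r=0$ equals $|A|^3/p$. So if $A$ almost avoids $\cE$, then for every $j$
\begin{equation}\label{f:basic}
\sum_rf(a_jr)f(b_jr)f(c_jr)\ge\frac12\,.
\end{equation}
Put $g(r)=f(r)$ if $f(r)>1/(12K)$, and $g(r)=0$ otherwise. By the Cauchy--Schwarz inequality and \eqref{f:Par}, the terms of \eqref{f:basic} in which a given one of the three factors is at most $1/(12K)$ contribute at most $1/12$. Hence
\begin{equation}\label{f:basic_g}
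\sum_rg(a_jr)g(b_jr)g(c_jr)\ge\frac14\,.
\end{equation}

\begin{lemma}\label{l:levels}
Let $A$ almost avoid a family of $t$ equations. Then there are a set $J$ of indices with $|J|\gtrsim t$, a number $m>0$, and sets $W_i\subseteq\Spec_{\eps_i}(A)$, $i=1,2,3$, such that each set
$$\Phi_j=\{r: a_jr\in W_1,\ b_jr\in W_2,\ c_jr\in W_3\}\,,\qquad j\in J\,,$$
has at least $m$ elements. Moreover, writing $N_i=|W_i|$ and $K_i=\eps_i^2N_i$, we have
\begin{equation}\label{f:levels}
K_i\le K\,,\qquad N_i\le576K^3\,,\qquad N_1N_2N_3\lesssim m^2K_1K_2K_3\,.
\end{equation}
If the $a_j/c_j$ are distinct and the $b_j/c_j$ are distinct, then also
\begin{equation}\label{f:Schoen}
t^2\lesssim K_1K_2K_3N_3\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $L=\lceil\log_2(12K)\rceil$. The support of $g$ is covered by the $L$ level sets $\{r:\eps<f(r)\le2\eps\}$, where $\eps=2^{-1},\dots,2^{-L}$. By \eqref{f:basic_g}, for each $j$ there are three level sets $W_1,W_2,W_3$ for which
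$$8\eps_1\eps_2\eps_3|\Phi_j|\ge\frac1{4L^3}\,.$$
The same three sets serve for at least $t/L^3$ indices, and these form $J$. Put $m=(32L^3\eps_1\eps_2\eps_3)^{-1}$. Then \eqref{f:levels} follows from \eqref{f:Par}, the bound $\eps_i\ge1/(24K)$ and the definition of $m$.

If the $a_j/c_j$ are distinct, then the map $(j,r)\mapsto(a_jr,c_jr)$ is injective, and so $|J|m\le N_1N_3$. In the same way $|J|m\le N_2N_3$. Multiplying these inequalities and using \eqref{f:levels} gives \eqref{f:Schoen}.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

\begin{theorem}\label{t:main}
Let $A\subseteq\F_p$ almost avoid a family $\cE$. Then
\begin{equation}\label{f:main1}
|A|\ll\frac p{\cT_*(\cE)^{1/3}}\,.
\end{equation}
Further, there is an absolute constant $c>0$ such that for every integer $t$ with $2\le t\le\cT(\cE)$ we have
\begin{equation}\label{f:main2}
|A|\ll\frac p{t^{1/3+c}}\,,
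\end{equation}
unless $p\in\cP_{t^5}$. This exceptional set depends on $t$ only. It contains at most $\exp(O(t^{20}))$ primes, all at most $\exp\exp(O(t^{10}))$.
\end{theorem}
\begin{proof}
The first bound is a variant of Schoen's argument, and it can also be deduced from Vinh's incidence theorem \cite{Vinh}. Suppose, say, that $\Lambda=\{a_j/b_j\}$ has $\cR(\cE)$ elements. By \eqref{f:basic}, the Cauchy--Schwarz inequality and \eqref{f:Par},
$$\sum_rf(r)^2f(\lambda r)^2\ge\frac1{4K}\qquad(\lambda\in\Lambda)\,.$$
The sum of the left--hand side over all $\lambda\in\F_p^*$ is at most $K^2$. Thus $\cR(\cE)\le4K^3$, and \eqref{f:main1} follows from \eqref{f:compare}.

For the second bound put $\gamma=c_1/6$, with $c_1$ as in Proposition \ref{p:key}. We will show that
\begin{equation}\label{f:goal}
t\ll K^{3-\gamma}\,,
\end{equation}
which is \eqref{f:main2} with $c=(3-\gamma)^{-1}-1/3$. If $K>t$ there is nothing to prove. If $K$ is bounded, then \eqref{f:goal} follows from $t\le4K^3$. So assume that $K$ is large, that $K\le t$ and, for a contradiction, that $t\ge K^{3-\gamma}$.

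After permuting the variables, choose $t$ equations with distinct $a_j/c_j$ and distinct $b_j/c_j$, and apply Lemma \ref{l:levels} to them. By \eqref{f:Schoen},
$$K^{6-2\gamma}\lesssim K_1K_2K_3N_3\,.$$
Since $K_i\le K$ and $N_3\ll K^3$, each factor on the right is nearly as large as it can be. In particular,
\begin{equation}\label{f:tight}
\eps_1^2|W_1|=K_1\gtrsim K^{1-2\gamma}\,,\qquad N_3\gtrsim K^{3-2\gamma}\,.
\end{equation}
Now \eqref{f:levels} gives $m^2\gtrsim N_1N_2N_3/K^3\gtrsim K^{-2\gamma}N_1N_2$. But $m\le|\Phi_j|\le N_2$, and so
$$m\gtrsim K^{-2\gamma}N_1\,.$$
Also $|J|\gtrsim K^{3-\gamma}\gg K^{-\gamma}N_3$. For $j\in J$ the numbers $a_j/c_j$ are distinct, and each has at least $m$ representations as $w_1/w_3$ with $w_1\in W_1$, $w_3\in W_3$. Therefore
\begin{equation}\label{f:large}
\E^\times(W_3,W_1)\ge|J|m^2\gtrsim K^{-5\gamma}|W_3||W_1|^2\,.
\end{equation}

On the other hand, $K$ is large and $c_1=6\gamma$. So $|W_3|\le K^4$ by \eqref{f:levels}, and $\eps_1^2|W_1|\ge K^{1-c_1}$ by \eqref{f:tight}. Proposition \ref{p:key} applies with $n=t^5\ge K^5$ and yields
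$$\E^\times(W_3,W_1)\le K^{-6\gamma}|W_3||W_1|^2\,.$$
For large $K$ this contradicts \eqref{f:large}, and \eqref{f:goal} is proved.
\end{proof}

Theorem \ref{t:main} contains parts $1)$ and $2)$ of Theorem \ref{t:intr}. Together with \eqref{f:compare} it gives a bound for arbitrary families.

\begin{corollary}
If $A\subseteq\F_p$ almost avoids a family $\cE$ and $p$ is sufficiently large in terms of $|\cE|$, then $|A|\ll p/|\cE|^{1/6+c/2}$.
\end{corollary}

\section{Further applications}\label{sec:appl}

For two classes of families we obtain explicit exponents, and no lifting to $\C$ is needed.

The first class consists of the equations whose coefficients sum to zero. We use Lewko's Szemer\'edi--Trotter theorem \cite{Lewko}: the number of incidences between $n_1$ points and $n_2$ lines in $\F_p^2$ is
\begin{equation}\label{f:ST}
O\big((n_1n_2)^{2/3}+n_1+n_2+n_1n_2/p\big)\,.
\end{equation}
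We apply it to a set of popular sums, as is done with earlier incidence bounds in \cite[Section 4]{Sh}. Here the popular sums come from the equations themselves.

\begin{theorem}\label{t:inv}
Let $A$ almost avoid a family of $t$ equations with $a_j+b_j+c_j=0$. Then $t\lesssim K^{9/4}+K^6/p$. In particular, if $|A|\ge p^{11/15}$, then $|A|\ll_\kappa p/t^\kappa$ for every $\kappa<4/9$.
\end{theorem}
\begin{proof}
Any one of the three ratios determines $(a_j,b_j,c_j)$ up to a factor, so each ratio takes $t$ distinct values. Apply Lemma \ref{l:levels}. By symmetry we may assume that $N_3\le N_2$, and \eqref{f:Schoen} gives $t^2\lesssim K^3N_3$.

Let $u\ge|J|m$ be the number of pairs $(j,r)$ with $j\in J$ and $r\in\Phi_j$. These pairs give distinct triples $(a_jr,b_jr,c_jr)\in W_1\times W_2\times W_3$, each with sum zero. Call $w\in W_1$ popular if it is the first entry of at least $u/(2N_1)$ of the triples. Then $a_jr$ is popular for at least $u/2$ pairs $(j,r)$. For each such pair, the equation $a_jr+x+y=0$ has at least $u/(2N_1)$ solutions $(x,y)\in W_2\times W_3$.

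Each solution says that the point $(c_jr,x)\in W_3\times W_2$ lies on the line
$$\{(s,s'):(a_j/c_j)s+s'+y=0\}\,.$$
These lines are distinct for distinct $(j,y)\in J\times W_3$, and the incidence determines $(j,r,x,y)$. By \eqref{f:levels}, the number of incidences is therefore at least
$$\frac{u^2}{4N_1}\gtrsim\frac{t^2m^2}{N_1}\gtrsim\frac{t^2N_2N_3}{K^3}\,.$$
Apply \eqref{f:ST} with $n_1=N_2N_3$ and $n_2\le tN_3$, and divide by $N_2N_3$. This gives
$$\frac{t^2}{K^3}\lesssim t^{2/3}\Big(\frac{N_3}{N_2}\Big)^{1/3}+1+\frac t{N_2}+\frac{tN_3}p\ll t^{2/3}+\frac t{N_3}+\frac{tK^3}p\,.$$
Hence $t\lesssim K^{9/4}$, or $t\lesssim K^3/N_3$, or $t\lesssim K^6/p$. In the second case, multiplying by $t^2\lesssim K^3N_3$ gives $t\lesssim K^2$. Finally, $K^6/p\le K^{9/4}$ when $K\le p^{4/15}$.
\end{proof}

The second class consists of the equations with small integer coefficients. By Proposition \ref{p:lower}, both bounds below are sharp up to the factor $H^\eps$.

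\begin{theorem}\label{t:height}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $2\le H\le p^\eta$, and let $A$ almost avoid a family $\cE$ in which all $a_j,b_j,c_j$ are residues of integers of absolute value at most $H$. Then
$$|A|\ll_\eps\frac{H^\eps p}{\cT_*(\cE)^{1/2}}\qquad\mbox{and}\qquad|A|\ll_\eps\frac{H^\eps p}{|\cE|^{1/3}}\,.$$
\end{theorem}

We need the fact that fractions of small height have few multiplicative relations; compare \cite{BKS}. The proof is Bonami's tensorisation argument \cite{Bonami}, applied prime by prime as in \cite{Bayart}.

\begin{lemma}\label{l:rational}
Let $n\in\{1,2\}$, let $k\ge2$ be an integer and let $\eps>0$. Suppose that all coordinates of the points of $S\subset(\Q^*)^n$ have numerator and denominator at most $H$ in absolute value. Then the equation $s_1\cdots s_k=s'_1\cdots s'_k$ has $O_{k,\eps}(H^\eps|S|^k)$ solutions in $S$.
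\end{lemma}
\begin{proof}
Taking absolute values costs a factor $O_k(1)$, so we assume that all coordinates are positive. Put $\theta=\eps/(4nk)$. For a prime $\ell$ consider a trigonometric polynomial on the $n$--torus,
$$P(x)=\sum_{v\in\Z^n}\beta_v\ell^{-\theta|v|}e(v\cdot x)\,,\qquad|v|=|v_1|+\dots+|v_n|\,.$$
Put $u=|\beta_0|$ and $w=\|P-\beta_0\|_\infty$. When $|\beta_0+(P-\beta_0)|^{2k}$ is expanded, the terms linear in $P-\beta_0$ or its conjugate have mean zero. Hence
$$\|P\|_{2k}^{2k}\le u^{2k}+4^k(u^{2k-2}w^2+w^{2k})\le(u^2+4^kw^2)^k\,.$$
Also $w^2\le\sigma_\ell\sum_{v\ne0}|\beta_v|^2$, where $\sigma_\ell=\sum_{v\ne0}\ell^{-2\theta|v|}$. Thus $\|P\|_{2k}\le C_\ell\|\beta\|_2$ with $C_\ell^2=\max\{1,4^k\sigma_\ell\}$. Since $\sigma_\ell\to0$, we have $C_\ell=1$ for all large $\ell$, and $C=\prod_\ell C_\ell=O_{k,\eps}(1)$.

If the $\beta_v$ are functions of further variables, then by Minkowski's inequality
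$$\|P\|_{2k}\le C_\ell\Big\|\Big(\sum_v|\beta_v|^2\Big)^{1/2}\Big\|_{2k}\le C_\ell\Big(\sum_v\|\beta_v\|_{2k}^2\Big)^{1/2}\,.$$
Let $v_\ell(s)\in\Z^n$ be the vector of $\ell$--adic valuations of $s$, and put $h(s)=\prod_\ell\ell^{|v_\ell(s)|}\le H^{2n}$. Applying the last inequality to each prime $\ell\le H$ in turn, with independent variables $x_\ell$, we get
$$\Big\|\sum_{s\in S}\prod_\ell e(v_\ell(s)\cdot x_\ell)\Big\|_{2k}\le C\Big(\sum_{s\in S}h(s)^{2\theta}\Big)^{1/2}\le CH^{2n\theta}|S|^{1/2}\,.$$
The $2k$--th power of the left--hand side is the number of solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:height}]
Take an integer $k\ge\max\{2,4/\eps\}$ and put $\eta=1/(2k+2)$. Then $2H^{2k}<p$. So two products of at most $k$ fractions of height at most $H$ are congruent modulo $p$ only if they are equal, and Lemma \ref{l:rational} may be used in $\F_p$.

For a function $h$ on $\F_p^*$ or $(\F_p^*)^2$ and a multiplicative character $\chi$ of that group, put $\widetilde h(\chi)=\sum_xh(x)\chi(x)$. Averages $\mathbb E$ and norms of transforms are taken with respect to the uniform probability measure on the characters.

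Let $\Lambda$ be a set of ratios of size $R=\cR(\cE)\le2H^2$. For the first bound we may assume that $K\le R^{1/2}\le2H$. Since $g\le1$, inequality \eqref{f:basic_g} gives $\sum_rg(r)g(\lambda r)\ge1/4$ for each $\lambda\in\Lambda$. Moreover $\|\widetilde g\|_2^2\le K$ and $\|\widetilde g\|_\infty\le\sum_rg(r)\le12K^2$. Summing over $\lambda$, and using H\"older's inequality and Lemma \ref{l:rational}, we obtain
$$\frac R4\le\mathbb E\,|\widetilde\Lambda||\widetilde g|^2\le\|\widetilde\Lambda\|_{2k}\,\|\widetilde g\|_2^{2-1/k}\,\|\widetilde g\|_\infty^{1/k}\ll_\eps H^{\eps/2}R^{1/2}K^{1+2/k}\ll H^\eps R^{1/2}K\,.$$
So $K\gg_\eps H^{-\eps}R^{1/2}$, and the first bound follows from \eqref{f:compare}.

For the second bound let $S=\{(a_j/c_j,b_j/c_j)\}$, so that $|S|=|\cE|$, and put $w=|\widetilde f|^{4/3}$. Summing \eqref{f:basic} over $j$ gives
$$\frac{|S|}2\le\mathbb E_{\chi,\psi}\,|\widetilde S(\chi,\psi)\widetilde f(\chi)\widetilde f(\psi)\widetilde f(\chi\psi)|\le\|\widetilde S\|_4\,\big(\mathbb E_{\chi,\psi}\,w(\chi)w(\psi)w(\chi\psi)\big)^{3/4}\,.$$
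By Young's inequality and \eqref{f:Par}, the last average is at most $\|w\|_{3/2}^3=\|\widetilde f\|_2^4\le K^2$. Lemma \ref{l:rational} with $n=k=2$ gives $\|\widetilde S\|_4^4\ll_\eps H^\eps|S|^2$. Thus $|S|^4\ll_\eps H^\eps|S|^2K^6$, which implies the second bound.
\end{proof}

Finally, call $A$ {\it non--averaging of order $s$} if the equations $mx+ny=(m+n)z$, $1\le m,n\le s$, have only the solutions $x=y=z$ in $A$. The bound obtained for such sets in \cite{Sh} is $|A|\ll p/s^{2/3}$.

\begin{corollary}
Let $p\ge5$ and $\eps>0$, and let $A\subseteq\F_p$ be non--averaging of order $s<\sqrt p$. Then $|A|\ll_\eps p/s^{8/9-\eps}+p^{11/15}$. If $2s\le p^{\eta}$, with $\eta$ as in Theorem \ref{t:height}, then $|A|\ll_\eps p/s^{1-\eps}$.
\end{corollary}
\begin{proof}
We may assume that $|A|^2\ge2p$. The coprime pairs $(m,n)$ give a family with $\cT(\cE)=|\cE|\gg s^2$. Each of its equations has exactly $|A|\le|A|^3/(2p)$ solutions, so $A$ almost avoids it. Now apply Theorem \ref{t:inv}, and Theorem \ref{t:height} with $H=2s$.
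\end{proof}

\end{document}
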